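\documentclass{amsart}

\usepackage{amssymb,esint}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\M}{M}
\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand\V{\mathcal{V}}
\newcommand\T{\mathcal{T}}
\newcommand\G{\mathcal{G}}

\begin{document}

\title[Extrapolation by localization]{Extrapolation of well posedness for higher order systems by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barton's extrapolation theorem for higher order divergence form systems with rough coefficients in Lipschitz domains. The theorem yields well posedness of the Dirichlet and Neumann problems with data in Besov spaces of exponent $p\leq 1$ from well posedness at two exponents greater than~$1$.

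The proof rests on the observation that a cutoff of a local solution solves the same boundary value problem in the same domain, with a right hand side dominated by a Riesz potential of the original gradient. Two hypotheses of the original theorem, the G\aa rding inequality and an estimate in a family of auxiliary domains, are not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Bar17}, Barton proved an extrapolation theorem for systems
\begin{equation}\label{eqn:L}
(Lu)_j=\sum_{k=1}^N\sum_{\abs\alpha=\abs\beta=m}\partial^\alpha(A^{jk}_{\alpha\beta}\,\partial^\beta u_k)
\end{equation}
with bounded measurable complex coefficients in a Lipschitz domain $\Omega\subset\R^d$, $d\geq2$. The theorem concerns the range $p\leq1$ of the Dirichlet problem
\begin{multline}\label{eqn:Dirichlet}
Lu=\Div_m H\text{ in }\Omega,\quad \Tr_{m-1}^\Omega u=f,\\
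\norm{u}_{\dot W^{p,s}_{m,av}(\Omega)}\leq C\norm{f}_{\dot W\!A^p_{m-1,s}(\partial\Omega)}+C\norm{H}_{L^{p,s}_{av}(\Omega)}
\end{multline}
and of the Neumann problem
\begin{multline}\label{eqn:Neumann}
Lu=\Div_m H\text{ in }\Omega,\quad \M_{A,H}^\Omega u=g,\\
\norm{u}_{\dot W^{p,s}_{m,av}(\Omega)}\leq C\norm{g}_{\dot N\!A^p_{m-1,s-1}(\partial\Omega)}+C\norm{H}_{L^{p,s}_{av}(\Omega)}.
\end{multline}
Our purpose is to give a simpler proof, which also requires fewer hypotheses.

The notation is that of \cite{Bar17}, without the arrows and dots on vectors and arrays. With $\delta(x)=\dist(x,\partial\Omega)$,
\begin{equation}\label{eqn:norm}
\norm{H}_{L^{p,s}_{av}(\Omega)}=\biggl(\int_\Omega\biggl(\fint_{B(x,\delta(x)/2)}\abs H^2\biggr)^{p/2}\delta(x)^{p-1-ps}\,dx\biggr)^{1/p}.
\end{equation}
The space $\dot W^{p,s}_{m,av}(\Omega)$ has norm $\norm{\nabla^m u}_{L^{p,s}_{av}(\Omega)}$, and its elements are taken modulo polynomials of degree less than~$m$. Accordingly $\Tr_{m-1}^\Omega u$, the trace of $\nabla^{m-1}u$, is taken modulo constants. The equation $Lu=\Div_m H$ means that
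\begin{equation}\label{eqn:weak}
\langle\nabla^m\varphi,A\nabla^m u-H\rangle_\Omega=0
\end{equation}
for all $\varphi\in C_0^\infty(\Omega)$. The condition $\M^\Omega_{A,H}u=g$ means that the left side of \eqref{eqn:weak} equals $\langle\Tr_{m-1}^\Omega\varphi,g\rangle_{\partial\Omega}$ for all $\varphi\in C_0^\infty(\R^d)$. The spaces $\dot W\!A^p_{m-1,s}(\partial\Omega)$ and $\dot N\!A^p_{m-1,s-1}(\partial\Omega)$ are the subspace of $\dot B^{p,p}_s(\partial\Omega)$ and the quotient of $\dot B^{p,p}_{s-1}(\partial\Omega)$ defined in \cite[Section~2.2]{Bar18}. They enter only through Theorem~\ref{thm:extension} below.

A problem is \emph{well posed} if for all data it has exactly one solution in the indicated space, and this solution obeys the indicated bound. Two well posed problems are \emph{compatible} if they have the same solution whenever the data are admissible for both.

\begin{thm}\label{thm:main}
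Let $\Omega\subset\R^d$ be a Lipschitz domain whose boundary is connected, and let $L$ be given by \eqref{eqn:L} with $\norm A_{L^\infty}\leq\Lambda$. Let $0<\sigma_\pm<1$ and $1<q_\pm<\infty$. Assume that the two Dirichlet problems
\begin{equation}\label{eqn:hypothesis}
Lu=\Div_m\Phi\text{ in }\Omega,\quad\Tr_{m-1}^\Omega u=0,\quad
\norm u_{\dot W^{q_\pm,\sigma_\pm}_{m,av}(\Omega)}\leq C_0\norm\Phi_{L^{q_\pm,\sigma_\pm}_{av}(\Omega)}
\end{equation}
are well posed and, if $\Omega$ is unbounded, compatible. Then the Dirichlet problem \eqref{eqn:Dirichlet} is well posed whenever
\begin{equation}\label{eqn:range}
0<p\leq1,\qquad\sigma_-<s<\sigma_+,\qquad\sigma_--\frac{d-1}{q_-}<s-\frac{d-1}p.
\end{equation}
If the same assumptions hold with $\M^\Omega_{A,\Phi}u=0$ in place of $\Tr^\Omega_{m-1}u=0$, then the Neumann problem \eqref{eqn:Neumann} is well posed in the range~\eqref{eqn:range}. In both cases $C$ depends only on $d$, $m$, $N$, $\Lambda$, $C_0$, $p$, $s$, $q_\pm$, $\sigma_\pm$ and the Lipschitz character of~$\Omega$.
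\end{thm}

This contains the main theorem of \cite{Bar17}. That theorem has all of the above hypotheses. It also assumes a G\aa rding inequality, some restrictions on $q_\pm$, and an a priori estimate, at a third pair of exponents $(\widetilde q_+,\widetilde\sigma_+)$, in every bounded simply connected Lipschitz domain whose Lipschitz constant is at most a given number larger than that of~$\Omega$. The third pair satisfies
\begin{equation*}
\sigma_-+(d-1)(1-1/q_-)<\widetilde\sigma_+\leq\sigma_+.
\end{equation*}
The conclusion there is that the part of the range \eqref{eqn:range} with $s<\widetilde\sigma_+$ is nonempty and that the problems are well posed on it. The first assertion is seen by taking $p=1$ and $s$ just below $\widetilde\sigma_+$, and the second follows from Theorem~\ref{thm:main}.

We keep the outer structure of the proof in \cite{Bar17}, which adapts arguments of Dahlberg and Kenig \cite{DK90} and of Pipher and Verchota \cite{PV92}. One reduces to data supported in one Whitney cube and sums over dyadic distances from that cube, using the larger smoothness exponent near the boundary and the pair $(q_-,\sigma_-)$ for decay. The difficulty is the local estimate near the boundary. In \cite{Bar17} it is obtained by constructing a family of tent domains, bounding Besov norms of Dirichlet and Neumann traces on their boundaries by two separate arguments, averaging over the family, and applying boundary Caccioppoli, Meyers and Poincar\'e inequalities.

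Here we stay in~$\Omega$ and treat the two boundary conditions together. Suppose that $u$ solves the homogeneous problem near a boundary point, and let $\eta$ be a cutoff function. For a suitable polynomial~$P$, the function $w=\eta(u-P)$ satisfies $\nabla^mw=(\eta+K)\nabla^mu$, where $K$ is an integral operator dominated by a Riesz potential. Applying the same formula to test functions gives
\begin{equation*}
Lw=\Div_m\bigl((AK-K^*A)\nabla^mu\bigr)
\end{equation*}
with zero boundary data. The Riesz potential improves the smoothness exponent, so the hypothesis at $(q_+,\sigma_+)$, applied to~$w$, gives the local estimate. Cutoffs also give uniqueness, for which \cite{Bar17} uses an interpolation theorem from~\cite{Bar16}.

The principle that global solvability yields local estimates by means of a cutoff is well known for second order equations. See Kenig and Pipher \cite{KP93}, Shen \cite{She05} for $W^{1,p}$ estimates, and Feneuil and Li \cite{FL24} for the Poisson--Neumann problem. Shen \cite{She18} extrapolates the $L^p$ Dirichlet problem for second order systems within one fixed domain. For well posedness in the spaces \eqref{eqn:norm} with $p\leq1$ and real second order equations, see Barton and Mayboroda \cite{BM16} and, in much rougher domains, Barton, Mayboroda and Pacati \cite{BMP26}. Those two works use De Giorgi--Nash estimates, which are not available for general systems. We know of no earlier proof of the theorem of \cite{Bar17} other than the original one.

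\subsection{A well posedness result derived from Theorem~\ref{thm:main}}

Let $\Omega$ be bounded with connected boundary, let $A$ satisfy the G\aa rding inequality in~$\R^d$, and let $0<\varepsilon<1/2$. Suppose that $A$ and the unit normal to $\partial\Omega$ are sufficiently close to $VMO$. The theorem of Maz'ya, Mitrea and Shaposhnikova \cite[Theorem~8.1]{MMS10}, in the form given in \cite[Section~5]{Bar17}, then supplies \eqref{eqn:hypothesis} with $(\sigma_-,1/q_-)=(\varepsilon,1-\varepsilon)$ and $(\sigma_+,1/q_+)=(1-\varepsilon,1/2)$. Hence the problem \eqref{eqn:Dirichlet} is well posed if
\begin{equation*}
s<1-\varepsilon,\qquad 1\leq\frac1p<1+\frac{s-d\varepsilon}{d-1}.
\end{equation*}
The corresponding quantitative statement in \cite{Bar17} requires the Lipschitz constant of $\Omega$ to be small, because its proof needs estimates in the auxiliary domains.

\subsection{Outline of the paper}

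Section~\ref{sec:preliminaries} fixes notation, quotes two known results, and states the estimate for data supported in a Whitney cube. That estimate is proved in Section~\ref{sec:cube}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. No result of \cite{Bar17} is used in the proof.

\section{Preliminaries}\label{sec:preliminaries}

We write $n=d-1$. Constants $C$ may depend on the quantities listed in Theorem~\ref{thm:main} and on the exponents in the statement at hand. A \emph{boundary ball} is a ball $B=B(z,r)$ with $z\in\partial\Omega$, and $aB=B(z,ar)$.

Lipschitz domains are those of \cite[Definition~2.2]{Bar18}. Thus $\Omega$ is the region above a Lipschitz graph, or is bounded, or has bounded complement. There are constants $M\geq0$ and $0<c_1\leq1$, determined by the Lipschitz character, with the following property. If $B$ is a boundary ball of radius $r\leq\diam\partial\Omega$, then inside $c_1B$, and in suitable coordinates, $\Omega$ coincides with the region above the graph of an $M$-Lipschitz function. We fix
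\begin{equation*}
c=c_1/(8+8M).
\end{equation*}

Let $\G$ be a Whitney decomposition of $\Omega$ into dyadic cubes $Q$ of side $\ell(Q)$, with $\diam Q\leq\dist(Q,\partial\Omega)\leq4\diam Q$; see \cite[Chapter~VI]{Ste70}. Cubes that touch have comparable sides, and cubes $Q$, $R$ that do not touch satisfy $\dist(Q,R)\approx\diam(Q\cup R)$. A cube that meets a boundary ball of radius $r$ has diameter at most~$r$. Since $\partial\Omega$ is Lipschitz, any ball $B$ of radius $r$ meets at most $C(r/\ell)^n$ cubes of a given side $\ell\leq r$. Therefore
\begin{equation}\label{eqn:count}
\sum_{Q\cap B\neq\emptyset,\ \ell(Q)\leq r}\ell(Q)^{n+a}\leq C_a\,r^{n+a}\qquad\text{for all }a>0.
\end{equation}

For $0<q<\infty$ and $\sigma\in\R$, put $\kappa(q,\sigma)=\sigma-n/q$ and
\begin{equation*}
[F]_Q=\ell(Q)\biggl(\fint_Q\abs F^2\biggr)^{1/2},\qquad
\norm F_{q,\sigma}=\biggl(\sum_{Q\in\G}\bigl(\ell(Q)^{-\kappa(q,\sigma)}[F]_Q\bigr)^q\biggr)^{1/q}.
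\end{equation*}
This is the usual discrete form of the norm \eqref{eqn:norm}, and is equivalent to it; see \cite[Section~3]{Bar18}. We abbreviate $L^{q,\sigma}_{av}(\Omega)$ to $X^{q,\sigma}$. On a single cube,
\begin{equation}\label{eqn:onecube}
\norm{\1_QF}_{q,\sigma}=\ell(Q)^{-\kappa(q,\sigma)}[F]_Q.
\end{equation}
The following embedding is known from \cite{Bar16}.

\begin{lem}\label{lem:embedding}
Let $\kappa_i=\kappa(q_i,\sigma_i)$ for $i=0,1$, and assume $\sigma_0<\sigma_1$ and $\kappa_0\leq\kappa_1$. If $F$ vanishes outside a boundary ball $B$ of radius~$r$, then
\begin{equation*}
\norm F_{q_0,\sigma_0}\leq Cr^{\kappa_1-\kappa_0}\norm F_{q_1,\sigma_1}.
\end{equation*}
\end{lem}

\begin{proof}
If $q_0\geq q_1$, use $\ell(Q)\leq r$ and the inclusion $\ell^{q_1}\subset\ell^{q_0}$. Otherwise let $1/b=1/q_0-1/q_1$. H\"older's inequality gives the bound with constant $\bigl(\sum_{Q\cap B\neq\emptyset}\ell(Q)^{b(\kappa_1-\kappa_0)}\bigr)^{1/b}$. Since $b(\kappa_1-\kappa_0)=n+b(\sigma_1-\sigma_0)$, the bound \eqref{eqn:count} applies.
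\end{proof}

We have $\norm F_{L^1(\Omega)}\leq\norm F_{1,0}$. Hence $X^{q,\sigma}$ embeds continuously in $L^1_{loc}(\overline\Omega)$ if $\sigma>0$ and $\kappa(q,\sigma)>-n$.

We next put the two boundary conditions in a common form. Let $W^1_{m,loc}(\overline\Omega)$ consist of the functions whose derivatives of order at most $m$ are integrable on bounded subsets of~$\Omega$.
\begin{itemize}
\item In the Neumann case, let $\T=C_0^\infty(\R^d)$ and $\V=W^1_{m,loc}(\overline\Omega)$.
\item In the Dirichlet case, let $\T=C_0^\infty(\Omega)$, and let $\V$ consist of the functions on $\Omega$ whose extension by zero lies in $W^1_{m,loc}(\R^d)$.
\end{itemize}
Given $H\in L^1_{loc}(\overline\Omega)$, we call $u$ a \emph{solution with datum~$H$} if $u\in\V$ and \eqref{eqn:weak} holds for all $\varphi\in\T$.

Up to polynomials of degree less than~$m$, these are exactly the solutions of $Lu=\Div_mH$ with zero boundary data and with $\nabla^mu\in L^1_{loc}(\overline\Omega)$. Indeed, the last condition implies $u\in W^1_{m,loc}(\overline\Omega)$ by the Poincar\'e inequality. In the Dirichlet case, if $\nabla^{k+1}u$ has zero trace, then the trace of $\nabla^ku$ has zero tangential gradient, and so is constant on the connected set~$\partial\Omega$. By subtracting polynomials of decreasing degrees we can thus make the traces of $\nabla^{m-1}u,\dots,u$ all vanish, and this is equivalent to $u\in\V$.

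By the Poincar\'e inequality again, $\{\nabla^mv:v\in\V\}$ is closed in $L^1_{loc}(\overline\Omega)$. (In the Neumann case normalize $v$ on a fixed ball in~$\Omega$. In the Dirichlet case the extension of $v$ already vanishes on a fixed ball outside~$\Omega$.)

We quote two results. The first is Sobolev's integral representation, that is, Taylor's formula averaged over the base point. See \cite{DS80} or \cite[Sections 4.1--4.2]{BS08}.

\begin{thm}\label{thm:Sobolev}
Let $D\subset\R^d$ be bounded, open, and star-shaped with respect to every point of a ball $B'\subset D$ of radius~$\rho$. For $v\in W^1_m(D)$, let $P_v$ be the averaged Taylor polynomial of $v$ over $B'$ of degree less than~$m$; in particular $P_v=0$ if $v=0$ in~$B'$. There are kernels $k_{\gamma\beta}$, independent of~$v$, such that for $\abs\gamma<m$ and almost every $x\in D$,
\begin{equation*}
\partial^\gamma(v-P_v)(x)=\sum_{\abs\beta=m}\int_Dk_{\gamma\beta}(x,y)\,\partial^\beta v(y)\,dy.
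\end{equation*}
They satisfy $\abs{k_{\gamma\beta}(x,y)}\leq C\abs{x-y}^{m-\abs\gamma-d}$, with $C$ depending only on $d$, $m$ and an upper bound for $(\diam D)/\rho$.
\end{thm}

The second result involves no coefficients. As in \cite{Bar17}, it serves to reduce to zero boundary data.

\begin{thm}[{\cite[Sections 4 and~6]{Bar18}}]\label{thm:extension}
Let $\Omega$ be as in Theorem~\ref{thm:main}, let $0<s<1$, and let $n/(n+s)<p<\infty$. Every $f\in\dot W\!A^p_{m-1,s}(\partial\Omega)$ equals $\Tr_{m-1}^\Omega v$ for some $v$ with $\norm{\nabla^mv}_{p,s}\leq C\norm f_{\dot W\!A^p_{m-1,s}(\partial\Omega)}$. For every $g\in\dot N\!A^p_{m-1,s-1}(\partial\Omega)$ there is an array $G$ with $\norm G_{p,s}\leq C\norm g_{\dot N\!A^p_{m-1,s-1}(\partial\Omega)}$ and
\begin{equation*}
\langle\nabla^m\varphi,G\rangle_\Omega=\langle\Tr_{m-1}^\Omega\varphi,g\rangle_{\partial\Omega}\quad\text{for all }\varphi\in C_0^\infty(\R^d).
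\end{equation*}
\end{thm}

From now on we assume the hypotheses of Theorem~\ref{thm:main}, for either boundary condition, and let $(p,s)$ satisfy~\eqref{eqn:range}. We write $X_\pm$, $\norm{\,\cdot\,}_\pm$ and $\kappa_\pm$ for the space, norm and index belonging to $(q_\pm,\sigma_\pm)$, and we write $\kappa=\kappa(p,s)$. Then
\begin{equation}\label{eqn:order}
0<\sigma_-<s<\sigma_+<1,\qquad -n<\kappa_-<\kappa<\kappa_+,
\end{equation}
where the last inequality holds because $s<\sigma_+$ and $p<q_+$. Put $\mu=\kappa_+-\kappa_->0$.

For $H\in X_-$, let $SH=\nabla^mu$, where $u$ is the solution with datum $H$ and $\nabla^mu\in X_-$. The operator $S$ is linear and bounded on~$X_-$, and
\begin{equation}\label{eqn:S}
\norm{SH}_+\leq C\norm H_+\qquad\text{for all }H\in X_-\cap X_+.
\end{equation}
This follows from compatibility. For unbounded $\Omega$ compatibility is assumed, and for bounded $\Omega$ it holds because $X_+\subset X_-$ by Lemma~\ref{lem:embedding}.

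The main step is the following estimate.

\begin{lem}\label{lem:cube}
If $H\in L^2(\Omega)$ vanishes outside a cube $Q_0\in\G$, then
\begin{equation*}
\norm{SH}_{p,s}\leq C\norm H_{p,s}.
\end{equation*}
\end{lem}

\section{Proof of Lemma~\ref{lem:cube}}\label{sec:cube}

We prove a local estimate in Section~\ref{sec:local} and iterate it in Section~\ref{sec:decay}.

\subsection{Solutions in a boundary ball}\label{sec:local}

For a boundary ball $B$, define
\begin{equation*}
I_BF(x)=\1_B(x)\int_{B\cap\Omega}\frac{\abs{F(y)}}{\abs{x-y}^{n}}\,dy.
\end{equation*}
The point of the next lemma is that $\sigma$ may be larger than~$\tau$.

\begin{lem}\label{lem:Riesz}
If $B$ is a boundary ball of radius $r$, $1\leq q<\infty$, and $\sigma,\tau\in(0,1)$, then
\begin{equation*}
\norm{I_BF}_{q,\sigma}\leq Cr^{1+\tau-\sigma}\norm{\1_BF}_{q,\tau}.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $F=\1_BF$. Let $Q$, $R$ range over the cubes of $\G$ that meet~$B$, and put $\Delta(Q,R)=\diam(Q\cup R)\leq4r$. Then
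\begin{equation*}
[I_B(\1_RF)]_Q\leq C\,\frac{\ell(Q)\,\ell(R)^n}{\Delta(Q,R)^n}\,[F]_R.
\end{equation*}
If $Q$ and $R$ coincide or touch, this is Young's inequality $\norm{I_B(\1_RF)}_{L^2(Q)}\leq C\ell(R)\norm F_{L^2(R)}$. Otherwise it follows from $\abs{x-y}\approx\Delta(Q,R)$ on $Q\times R$ and $\int_R\abs F\leq\ell(R)^n[F]_R$. Summing over $R$, we obtain
\begin{gather*}
\ell(Q)^{-\sigma}[I_BF]_Q\leq C\sum_Rk(Q,R)\,\bigl(\ell(R)^{-\tau}[F]_R\bigr)\,\ell(R)^n,\\
\text{where}\quad k(Q,R)=\ell(Q)^{1-\sigma}\ell(R)^\tau\Delta(Q,R)^{-n}.
\end{gather*}
Now $\norm F_{q,\tau}$ is the $L^q$ norm of $R\mapsto\ell(R)^{-\tau}[F]_R$ for the measure that gives $R$ the mass $\ell(R)^n$, and likewise for $\norm{I_BF}_{q,\sigma}$. By Schur's test it suffices to show that
\begin{equation*}
\sup_Q\sum_Rk(Q,R)\,\ell(R)^n+\sup_R\sum_Qk(Q,R)\,\ell(Q)^n\leq Cr^{1+\tau-\sigma}.
\end{equation*}
Fix $Q$. The cubes $R$ with $t/2<\Delta(Q,R)\leq t$ lie in a ball of radius $2t$, so by \eqref{eqn:count} they contribute at most $Cr^{1-\sigma}t^\tau$ to the first sum. Summing over $t=4r,2r,r,\dots$ gives the bound. The second sum is treated in the same way, with $\tau$ and $1-\sigma$ interchanged.
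\end{proof}

\begin{lem}\label{lem:cutoff}
Let $B$ be a boundary ball of radius $r\leq\diam\partial\Omega$. Let $u$ be a solution whose datum vanishes in $B\cap\Omega$, and let $F=\nabla^mu$. Then there is a solution $w$ with a datum $\Phi$ such that $w$ and $\Phi$ vanish outside~$B$, $\nabla^mw=F$ in $cB\cap\Omega$, and
\begin{equation}\label{eqn:cutoff}
\norm{\nabla^mw}_{q,\tau}\leq C\norm{\1_BF}_{q,\tau},\qquad
\norm\Phi_{q,\sigma}\leq Cr^{\tau-\sigma}\norm{\1_BF}_{q,\tau}
\end{equation}
for all $1\leq q<\infty$ and all $\sigma,\tau\in(0,1)$.
\end{lem}

\begin{proof}
Use the graph coordinates in $c_1B$, with origin at the center of~$B$, and let $B^\pm=B(\pm\frac12c_1re_d,2cr)\subset c_1B$. By the choice of~$c$, if $x\in2cB$ and $y\in B^\pm$, then $\pm(y-x)$ lies in the cone $\{(\xi',\xi_d):\xi_d>M\abs{\xi'}\}$. Hence $B^-$ is disjoint from~$\Omega$, and every segment from $2cB\cap\Omega$ to $B^+$ lies in $B\cap\Omega$.

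We apply Theorem~\ref{thm:Sobolev} to functions $v\in\V$ as follows. In the Neumann case, $D$ is the union of these segments and $B'=B^+$. This set is open, and is a union of convex sets containing~$B^+$. In the Dirichlet case, we extend $v$ by zero and take $D=B$ and $B'=B^-$, so that $P_v=0$.

Choose $\eta\in C_0^\infty(2cB)$ with $0\leq\eta\leq1$, $\eta=1$ in $cB$, and $\abs{\nabla^j\eta}\leq Cr^{-j}$ for $j\leq m$. In both cases the map $v\mapsto\eta(v-P_v)$ sends $\V$ to $\V$ and $\T$ to~$\T$. By the Leibniz rule and Theorem~\ref{thm:Sobolev},
\begin{equation}\label{eqn:K}
\nabla^m\bigl(\eta(v-P_v)\bigr)=\eta\nabla^mv+K\nabla^mv\quad\text{in }\Omega.
\end{equation}
Here $K$ is an integral operator on $\Omega$, independent of~$v$, whose kernel vanishes outside $B\times B$ and on that set is bounded by
\begin{equation*}
C\sum_{j=0}^{m-1}r^{j-m}\abs{x-y}^{m-j-d}\leq Cr^{-1}\abs{x-y}^{-n}.
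\end{equation*}
The kernel of the adjoint $K^*$ obeys the same bound.

Let $w=\eta(u-P_u)$. Given $\varphi\in\T$, test the equation for $u$ with $\eta(\varphi-P_\varphi)$. By \eqref{eqn:K} and Fubini's theorem, which applies because $\nabla^m\varphi$ is bounded and $F\in L^1(B\cap\Omega)$,
\begin{equation*}
0=\langle(\eta+K)\nabla^m\varphi,AF\rangle_\Omega=\langle\nabla^m\varphi,\eta AF+K^*(AF)\rangle_\Omega.
\end{equation*}
Also $A\nabla^mw=\eta AF+AKF$, by \eqref{eqn:K}. Subtracting, we find that $w$ is a solution with datum
\begin{equation*}
\Phi=AKF-K^*(AF).
\end{equation*}
Finally, $\abs\Phi+\abs{\nabla^mw-\eta F}\leq Cr^{-1}I_BF$ almost everywhere, so \eqref{eqn:cutoff} follows from Lemma~\ref{lem:Riesz}.
\end{proof}

\begin{lem}\label{lem:local}
Let $B$ and $F$ be as in Lemma~\ref{lem:cutoff}, and assume $F\in X_-\cap X_+$. Then for every $\varepsilon>0$,
\begin{equation*}
\norm{\1_{cB}F}_+\leq\varepsilon\norm{\1_BF}_++C_\varepsilon r^{-\mu}\norm F_-.
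\end{equation*}
\end{lem}

\begin{proof}
Take $w$ and $\Phi$ from Lemma~\ref{lem:cutoff}. By \eqref{eqn:cutoff}, $\nabla^mw$ and $\Phi$ lie in~$X_+$, so well posedness gives $\norm{\1_{cB}F}_+\leq\norm{\nabla^mw}_+\leq C\norm\Phi_+$. Now use \eqref{eqn:cutoff} with $q=q_+$, $\sigma=\sigma_+$ and $\tau=\sigma_+/2$:
\begin{equation*}
\norm{\1_{cB}F}_+\leq Cr^{-\tau}\norm{\1_BF}_{q_+,\tau}
=C\biggl(\sum_{Q\in\G}\Bigl(\frac{\ell(Q)}r\Bigr)^{\tau q_+}\norm{\1_{Q\cap B}F}_+^{q_+}\biggr)^{1/q_+}.
\end{equation*}
Let $0<h<1$. The cubes with $\ell(Q)\leq hr$ contribute at most $Ch^\tau\norm{\1_BF}_+$. At most $Ch^{-n}$ other cubes meet~$B$. Each of these has $\ell(Q)\leq r$ and, by \eqref{eqn:onecube},
\begin{equation*}
\norm{\1_QF}_+=\ell(Q)^{-\mu}\norm{\1_QF}_-\leq(hr)^{-\mu}\norm F_-.
\end{equation*}
Choose $h$ so that $Ch^\tau\leq\varepsilon$.
\end{proof}

\subsection{Decay away from the cube}\label{sec:decay}

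Let $H$ and $Q_0$ be as in Lemma~\ref{lem:cube}, and let $F=SH$. Choose a boundary ball $B(z_0,r_0)\supset Q_0$ with $r_0\approx\ell(Q_0)$. By \eqref{eqn:S} and~\eqref{eqn:onecube},
\begin{equation}\label{eqn:start}
\norm F_-\leq C\norm H_-,\qquad\norm F_+\leq C\norm H_+\leq Cr_0^{-\mu}\norm H_-.
\end{equation}
Let $r_k=2^kr_0$, $E_0=B(z_0,r_0)$, and $E_k=B(z_0,r_k)\setminus B(z_0,r_{k-1})$ for $k\geq1$. Put
\begin{equation*}
b_k=\sup_{j\geq k}\norm{\1_{E_j}F}_+\leq\norm F_+.
\end{equation*}
We claim that
\begin{equation}\label{eqn:decay}
r_k^\mu b_k\leq C\norm H_-\qquad\text{for all }k\geq0.
\end{equation}
For $k=0$ and $k=1$ this follows from~\eqref{eqn:start}.

Let $j\geq2$ and $r=r_j/8$. Let $\{y_i\}$ be a maximal $(cr/2)$-separated subset of the possibly empty set $\{y\in\partial\Omega:\dist(y,E_j)<r\}$. It has at most $C$ points. Each ball $B_i=B(y_i,r)$ lies in $E_{j-1}\cup E_j\cup E_{j+1}$, and so is disjoint from~$E_0$. Thus $H=0$ in $B_i\cap\Omega$ and $r\leq\abs{y_i-z_0}\leq\diam\partial\Omega$, so Lemma~\ref{lem:local} applies to~$B_i$.

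The balls $cB_i$ cover $\{x\in E_j:\delta(x)<cr/2\}$. The rest of $E_j\cap\Omega$ lies in at most $C$ Whitney cubes of side comparable to~$r_j$, and each of these satisfies $\norm{\1_QF}_+\leq Cr_j^{-\mu}\norm F_-$ by~\eqref{eqn:onecube}. Adding these estimates and using \eqref{eqn:start}, we get
\begin{equation*}
\norm{\1_{E_j}F}_+\leq C\varepsilon\,b_{j-1}+C_\varepsilon r_j^{-\mu}\norm H_-.
\end{equation*}
Fix $\varepsilon$ so that $C\varepsilon=2^{-\mu-1}$, and take the supremum over $j\geq k$. This gives
\begin{equation*}
r_k^\mu b_k\leq\tfrac12\,r_{k-1}^\mu b_{k-1}+C\norm H_-\qquad\text{for }k\geq2,
\end{equation*}
and \eqref{eqn:decay} follows by induction.

By Lemma~\ref{lem:embedding}, \eqref{eqn:decay} and \eqref{eqn:onecube}, in that order,
\begin{equation*}
\norm{\1_{E_k}F}_{p,s}\leq Cr_k^{\kappa_+-\kappa}b_k\leq Cr_k^{\kappa_--\kappa}\norm H_-\leq C2^{-k(\kappa-\kappa_-)}\norm H_{p,s}.
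\end{equation*}
Since $p\leq1$, the quantity $\norm{\,\cdot\,}_{p,s}^p$ is countably subadditive. Since $\kappa>\kappa_-$, summing the $p$th powers over $k\geq0$ proves Lemma~\ref{lem:cube}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence}

Let $H\in X^{p,s}$. By Lemma~\ref{lem:cube},
\begin{equation*}
\sum_{Q\in\G}\norm{S(\1_QH)}_{p,s}^p\leq C\sum_{Q\in\G}\norm{\1_QH}_{p,s}^p=C\norm H_{p,s}^p.
\end{equation*}
So the series $\sum_QS(\1_QH)$ and $\sum_Q\1_QH$ converge in $X^{p,s}$, and hence in $L^1_{loc}(\overline\Omega)$. The first sum is therefore $\nabla^mu$ for some $u\in\V$, and we may pass to the limit in~\eqref{eqn:weak}. Thus $u$ is a solution with datum~$H$, and $\norm{\nabla^mu}_{p,s}\leq C\norm H_{p,s}$.

If $H$ also lies in $X_-$, then $\sum_Q\1_QH$ converges in $X_-$ as well, so $\nabla^mu=SH$. Hence, for every pair $(p,s)$ in the range~\eqref{eqn:range},
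\begin{equation}\label{eqn:S:p}
\norm{SH}_{p,s}\leq C\norm H_{p,s}\qquad\text{for all }H\in X_-\cap X^{p,s}.
\end{equation}

For nonzero boundary data, note that $\kappa>-n$ means $p>n/(n+s)$, so Theorem~\ref{thm:extension} provides $v$ or~$G$. To solve \eqref{eqn:Dirichlet}, add $v$ to the solution constructed above for the datum $H-A\nabla^mv$. To solve \eqref{eqn:Neumann}, take the solution constructed above for the datum $H+G$.

\subsection{Uniqueness}

Let $u$ be a solution with datum $0$ and with $F=\nabla^mu\in X^{p,s}$. We must show that $F=0$.

\smallskip
\emph{Bounded domains.} By Lemma~\ref{lem:embedding} and \eqref{eqn:order} we have $F\in X_-$, so $F=0$.

\smallskip
\emph{Graph domains.} Let $\tau=\kappa+n$. Then $\sigma_-<\tau\leq s$ and $\kappa(1,\tau)=\kappa$, so $\norm F_{1,\tau}\leq\norm F_{p,s}$. Fix $\sigma\in(\tau,\sigma_+)$; the pair $(1,\sigma)$ lies in the range~\eqref{eqn:range}. Fix $z\in\partial\Omega$, and apply Lemma~\ref{lem:cutoff} in $B=B(z,r)$, where $r>0$ is arbitrary. The arrays $\nabla^mw$ and $\Phi$ lie in $X^{1,\tau}$ and vanish outside~$B$, so they lie in $X_-$ by Lemma~\ref{lem:embedding}. Hence $\nabla^mw=S\Phi$. By \eqref{eqn:S:p} and~\eqref{eqn:cutoff},
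\begin{equation*}
\norm{\1_{cB}F}_{1,\sigma}\leq\norm{S\Phi}_{1,\sigma}\leq C\norm\Phi_{1,\sigma}\leq Cr^{\tau-\sigma}\norm F_{1,\tau}.
\end{equation*}
Letting $r\to\infty$ gives $F=0$.

\smallskip
\emph{Domains with bounded complement.} Here constants may depend on $u$ and~$\Omega$. Fix a boundary ball $B\supset\R^d\setminus\Omega$ and a real $\eta\in C_0^\infty(3B)$ with $\eta=1$ in~$2B$. The annulus $U=3B\setminus\overline{2B}$ has compact closure in~$\Omega$, so $u\in W^2_m(U)$. Write
\begin{equation*}
u=u_--u_+,\qquad u_-=\eta u,\qquad u_+=(\eta-1)u.
\end{equation*}
Then $u_\pm\in\V$ and $\nabla^mu_\pm\in X^{p,s}$. By Lemma~\ref{lem:embedding}, $\nabla^mu_-\in X_-$. The cubes that meet the support of $u_+$ have sides bounded below, so $\nabla^mu_+\in X_+$, because $\kappa<\kappa_+$ and $p<q_+$. It suffices to show that $u_-$ and $u_+$ are solutions with a common datum $\Phi\in X_-\cap X_+$, for then compatibility gives $\nabla^mu_-=\nabla^mu_+$.

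For $\varphi\in\T$, the equation for $u$ gives
\begin{equation*}
J(\varphi):=\langle\nabla^m\varphi,A\nabla^mu_-\rangle_\Omega=\langle\nabla^m\varphi,A\nabla^mu_+\rangle_\Omega.
\end{equation*}
Subtract $\langle\nabla^m(\eta\varphi),AF\rangle_\Omega=0$ from the first expression. The integrands cancel outside~$U$, so
\begin{equation*}
\abs{J(\varphi)}\leq C\norm\varphi_{W^2_m(U)}\leq C\norm{\nabla^m\varphi}_{L^2(U)}+C\norm\varphi_{L^1(U)}.
\end{equation*}
By the Poincar\'e inequality, we may replace the last term by $C\norm{\nabla^m\varphi}_{L^1(\Omega\cap3B)}$. In the Dirichlet case this is because $\varphi$ vanishes outside~$\Omega$, and in particular on a fixed ball in~$3B$. In the Neumann case we first subtract from $\varphi$ a test function that agrees in $3B$ with a suitable polynomial of degree less than~$m$. This changes neither $J(\varphi)$ nor $\nabla^m\varphi$ in~$3B$.

The Hahn--Banach theorem now gives $J(\varphi)=\langle\nabla^m\varphi,\Phi\rangle_\Omega$ for all $\varphi\in\T$, where $\Phi=\Phi_1+\Phi_2$ with $\Phi_1\in L^2(U)$ and $\Phi_2\in L^\infty(\Omega\cap3B)$, both extended by zero. The array $\Phi_1$ lies in $X_\pm$ because $U$ meets finitely many Whitney cubes. Finally, by~\eqref{eqn:count},
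\begin{equation*}
\norm{\Phi_2}_\pm^{q_\pm}\leq C\sum_{Q\cap3B\neq\emptyset}\ell(Q)^{n+q_\pm(1-\sigma_\pm)}<\infty.
\end{equation*}
Thus $\Phi\in X_-\cap X_+$, and so $F=0$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
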